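\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\Cat}{\mathrm{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\slt}{\mathfrak{sl}_2}

\begin{document}

\title[Conformal blocks, Dyck tilings, and KZ equations]{Conformal blocks, Dyck tilings, \\ and the Knizhnik--Zamolodchikov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

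\begin{abstract}
We give a short, self-contained proof of the $q$-analogue of Fomin's formulas due to
Karrila, Kyt\"ol\"a, and Peltola, which expresses conformal block functions and
multiple SLE pure partition functions in terms of each other. The proof includes the
existence, uniqueness, and completeness of both families. All of these are read off from
a first order system of Knizhnik--Zamolodchikov equations, with no use of Coulomb gas
integrals, quantum groups, or boundary estimates for second order equations.
\end{abstract}

\maketitle

\section{Introduction}

The M\"obius covariant solutions of the second order null-vector equations of conformal
field theory have two natural bases: the conformal block functions $\cU_\alpha$ and the
pure partition functions $\cZ_\alpha$ of multiple $\mathrm{SLE}_\kappa$. Both are indexed by Dyck
paths $\alpha$, and both are specified by their behavior when two neighboring variables
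collide. This article concerns the relation between them.

Throughout, we fix $\kappa \in (0,8) \setminus \bQ$ and write
\[
\theta = \frac{4}{\kappa}, \qquad
h = \frac{6-\kappa}{2\kappa} = \frac{3\theta}{4} - \frac12, \qquad
q = e^{\ii \pi \theta}, \qquad
[r] = \frac{q^r - q^{-r}}{q - q^{-1}} .
\]
Thus $\theta$ is irrational, $2\theta > 1$, and $[r] \neq 0$ for all integers $r \geq 1$.

The result that we prove, Theorem~\ref{thm: main} in Section~\ref{sec: change of basis}, is
\cite[Theorem~1]{KKP17}. It says that the two families are well-defined bases of the same
space, that the $\cU_\alpha$ are expanded in the $\cZ_\beta$ by nested Dyck tilings, and that
the inverse expansion is given by cover-inclusive Dyck tilings. (The second theorem
of~\cite{KKP17}, a quantum group formula for $\cU_\alpha$, is not our subject.)

The argument in~\cite{KKP17} is a brief deduction from three substantial inputs: the
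analysis of the solution space in the three articles~\cite{FK15}, the construction of the
functions $\cZ_\alpha$ from Coulomb gas integrals and a quantum group~\cite{KP16, KP20}, and
the combinatorics of~\cite{KW11, SZ12, KKP20}. Other constructions of the $\cZ_\alpha$, by
integrals or by probabilistic methods, are given and reviewed in~\cite{FLPW24}.
Recently, Chen, Huang, and Wu~\cite{CHW26}, extending~\cite{HW26}, recovered the dimension
of the solution space from a first order system of Knizhnik--Zamolodchikov (KZ) type. They
also showed that the growth condition is automatic. This simplifies one input, but the theorem
also requires solutions with prescribed collision limits, and their uniqueness.

Our proof uses none of these results. We write each solution as the restriction to a diagonal
of a solution of the KZ equations~\cite{KZ84}. A collision is then a simple pole of an
ordinary differential equation. The key step is Lemma~\ref{lem: vanishing}: a KZ solution whose
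collision limits all vanish is fixed by every elementary braid, hence is single-valued, and
this is incompatible with its irrational degree of homogeneity. By a dimension count, this
uniqueness statement also gives existence, so that no solution ever has to be written down. On
the combinatorial side, both tiling formulas come from inspecting one column of a tiling.
Apart from basic facts on differential equations and on $\slt$, we quote only the commutativity
of Dunkl operators and the standard generators of the braid group.

Several of the ideas have a history. Iterated collision limits were used as coordinates by
Flores and Kleban~\cite{FK15}, who also proved the statements collected in
Proposition~\ref{prop: limits}, by different methods. Restriction of KZ solutions to the
diagonal is due to Furlan, Ganchev, Paunov, and Petkova~\cite{FGPP93}. Our dimension bound,
Lemma~\ref{lem: upper bound}, is a special case of the results of~\cite{CHW26} and is close to
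their approach. We derive it in the manner of the Matsuo--Cherednik
correspondence~\cite{Mat92, Che94}. The recursion~\eqref{eq: M recursion} and its role in the
theorem are from~\cite{KKP20, KKP17}. The inversion formula goes back to~\cite{KW11, SZ12}, and
Fayers~\cite{Fay13} gave another recursive proof of it.

\section{Combinatorial preliminaries}
\label{sec: combinatorics}

\subsection{Dyck paths and Dyck tilings}

Let $\DP_N$ be the set of \emph{Dyck paths} $\alpha = (\alpha(0), \ldots, \alpha(2N))$, that is,
walks on $\bZ_{\geq 0}$ from $0$ to $0$ with steps $\pm 1$. Their number is
$\Cat_N = \frac{1}{N+1}\binom{2N}{N}$. Let $\DP$ be the union of all $\DP_N$, and write
$\alpha \preceq \beta$ if $\alpha(i) \leq \beta(i)$ for all $i$.

At $j \in \{1, \ldots, 2N-1\}$, a path $\alpha$ has an \emph{up-wedge} ($\wedge^j \in \alpha$) if
$\alpha(j \pm 1) = \alpha(j) - 1$, a \emph{down-wedge} ($\vee_j \in \alpha$) if
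$\alpha(j \pm 1) = \alpha(j) + 1$, and a \emph{slope} ($\times_j \in \alpha$) otherwise. In the two
wedge cases, $\hat\alpha \in \DP_{N-1}$ denotes the path with the entries $\alpha(j), \alpha(j+1)$
deleted. For fixed $j$, the map $\alpha \mapsto \hat\alpha$ is a bijection from
$\{\alpha \in \DP_N : \wedge^j \in \alpha\}$ onto $\DP_{N-1}$.

We represent the tilted unit squares of a Young diagram by their centers. So a \emph{box} is a
point $(i,r) \in \bZ^2$ with $i + r$ odd, lying in \emph{column} $i$ at \emph{height} $r$. For
$\alpha \preceq \beta$, the \emph{skew Young diagram} $\alpha/\beta$ consists of the boxes with
$\alpha(i) < r < \beta(i)$. A \emph{Dyck tile} is a set of boxes
$t = \{(i, t(i)) : a \leq i \leq b\}$ with
\[
|t(i+1) - t(i)| = 1 \qquad \text{and} \qquad t(i) \geq t(a) = t(b) .
\]
It has \emph{height} $h_t = t(a)$, \emph{extent} $[a,b]$, and \emph{shadow} $(a-1, b+1)$. A tile
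$t$ \emph{covers} $t'$ if $t(i) > t'(i)$ in some common column. A \emph{Dyck tiling} of
$\alpha/\beta$ is a partition of it into Dyck tiles. The tiling is
\begin{itemize}
\item \emph{nested} if, whenever the shadows of two tiles meet, one of the tiles covers the other
and its shadow contains that of the other;
\item \emph{cover-inclusive} if, whenever one tile covers another, its extent is contained in
that of the other.
\end{itemize}

\subsection{Two weighted matrices}

Put $w(r) = [r]/[r+1]$. For $\alpha \preceq \beta$ in $\DP_N$, define
\begin{equation}\label{eq: matrices}
\fM_{\alpha,\beta} = \sum_{T \text{ nested}} \; \prod_{t \in T} \big( -w(h_t) \big),
\qquad
\fW_{\alpha,\beta} = \sum_{T \text{ cover-inclusive}} \; \prod_{t \in T} w(h_t),
\end{equation}
where $T$ runs over Dyck tilings of $\alpha/\beta$. All other entries are zero. A diagram has at
most one nested tiling, as the next proof shows by induction on $N$. Thus $\fM$ is the weighted
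incidence matrix of the parenthesis reversal relation that appears in~\cite{KKP17}.

\subsection{Recursions under wedge removal}

\begin{lem}\label{lem: recursions}
Let $\alpha, \beta \in \DP_N$ and $\wedge^j \in \beta$, and let $\beta^\vee$ be $\beta$ with
$\beta(j)$ lowered by two. Then
\begin{align}
\label{eq: M recursion}
\fM_{\alpha,\beta} &=
\begin{cases}
0 & \text{if } \times_j \in \alpha \\
\fM_{\hat\alpha,\hat\beta} & \text{if } \wedge^j \in \alpha \\
-w(\alpha(j)+1) \, \fM_{\hat\alpha,\hat\beta} & \text{if } \vee_j \in \alpha ,
\end{cases} \\
\label{eq: W recursion}
\fW_{\alpha,\beta} - w(\beta(j)-1) \, \fW_{\alpha,\beta^\vee} &=
\begin{cases}
\fW_{\hat\alpha,\hat\beta} & \text{if } \wedge^j \in \alpha \\
0 & \text{otherwise,}
\end{cases}
\end{align}
where the term containing $\beta^\vee$ is omitted if $\beta(j) = 1$.
\end{lem}

\begin{proof}
We may assume $\alpha \preceq \beta$, since otherwise all terms vanish. Call a tile \emph{bent} if
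$t(j-1) = t(j+1) = t(j) - 1$. Call a tiling of $\alpha/\beta$ bent if $\wedge^j \in \alpha$ and all
tiles that meet the columns $j-1, j, j+1$ are bent. When $\wedge^j \in \alpha$, deleting the
columns $j$ and $j+1$ is a bijection from the bent tilings of $\alpha/\beta$ to all Dyck tilings
of $\hat\alpha/\hat\beta$; its inverse lengthens each tile meeting column $j-1$ by two boxes. This
bijection preserves heights, covering, and the inclusions and intersections of extents and of
shadows. Hence the bent tilings contribute $\fM_{\hat\alpha,\hat\beta}$ and
$\fW_{\hat\alpha,\hat\beta}$ to the sums~\eqref{eq: matrices}.

Now take any tiling, and go down column $j$ from the top for as long as the tiles met are bent.
If there are $k$ of these and $r = \beta(j) - 2k$, then they fill exactly the boxes of the three
columns at heights $\geq r$, and $\alpha(j \pm 1) \leq r - 1$. If column $j$ is now exhausted, then
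$\alpha(j) = r$ and the tiling is bent. Otherwise, consider the next box $u = (j, r-1)$. Its tile
can continue from $u$ only downwards. Since the ends of a tile are among its lowest boxes, it
continues on both sides or on neither. It is not bent, so $u$ is a tile by itself.

In a cover-inclusive tiling, no bent tile can cover $u$. So $u$ is the top box
$(j, \beta(j)-1)$, and the other tiles form an arbitrary cover-inclusive tiling of
$\alpha/\beta^\vee$. This proves~\eqref{eq: W recursion}.

In a nested tiling, neither of the boxes $(j \pm 1, r-2)$ belongs to the diagram. Indeed, the
shadow of its tile would meet the shadow of $u$ without being contained in it, so that tile would
have to cover $u$, which it is too low to do. Hence $\alpha(j \pm 1) = r-1$ and $\alpha(j) = r-2$.
Thus $\vee_j \in \alpha$, the tile $u$ has height $\alpha(j) + 1$, and the other tiles form a bent
nested tiling of $\alpha^\wedge/\beta$, where $\alpha^\wedge$ is $\alpha$ with $\alpha(j)$ raised by
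two. Conversely, adding $u$ to any such tiling keeps it nested, because every tile whose shadow
meets that of $u$ is bent and covers $u$. This proves~\eqref{eq: M recursion}.
\end{proof}

\section{Conformal block functions and pure partition functions}
\label{sec: functions}

\subsection{The solution space}

Write $n = 2N$, $\partial_i = \partial/\partial x_i$, and
$\fX_n = \{x \in \bR^n : x_1 < \cdots < x_n\}$. Let $\cS_0 = \bC$. For $N \geq 1$, let $\cS_N$ be
the space of $C^2$ functions $F \colon \fX_n \to \bC$ with the following three properties. First,
\begin{equation}\label{eq: PDE}\tag{PDE}
\bigg[ \frac{\kappa}{2} \partial_i^2
+ \sum_{k \neq i} \Big( \frac{2}{x_k - x_i} \partial_k - \frac{2h}{(x_k - x_i)^2} \Big) \bigg] F = 0
\qquad \text{for } i = 1, \ldots, n .
\end{equation}
Second, for all $\mu \in \mathrm{PSL}_2(\bR)$ with $\mu(x_1) < \cdots < \mu(x_n)$,
\begin{equation}\label{eq: COV}\tag{COV}
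F(x_1, \ldots, x_n) = \prod_{i} \mu'(x_i)^h \times F(\mu(x_1), \ldots, \mu(x_n)) .
\end{equation}
Third, for some constants $C, p > 0$,
\begin{equation}\label{eq: GROW}\tag{GROW}
|F(x)| \leq C \prod_{i<k} \max\big( (x_k - x_i)^p, (x_k - x_i)^{-p} \big) .
\end{equation}
The sum of the equations~\eqref{eq: PDE} is elliptic, so such functions are smooth.

\subsection{Collision limits}

For $1 \leq j < n$, let $\hat x$ be $x$ with $x_j$ and $x_{j+1}$ omitted, and set
\[
(\ell_j F)(\hat x) = \lim_{x_j, x_{j+1} \to \xi} (x_{j+1} - x_j)^{2h} F(x),
\qquad \xi \in (x_{j-1}, x_{j+2}),
\]
with $x_0 = -\infty$ and $x_{n+1} = \infty$. All the analysis that we need is contained in the
following proposition, which is proved in Section~\ref{sec: KZ}.

\begin{prop}\label{prop: limits}
For $N \geq 1$ and $F \in \cS_N$, the limits $\ell_j F$ exist, do not depend on $\xi$, and belong to
$\cS_{N-1}$. Moreover:
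\begin{itemize}
\item[(a)] $\ell_{k-2} \, \ell_j F = \ell_j \, \ell_k F$ whenever $k \geq j+2$;
\item[(b)] if $\ell_j F = 0$ for all $j$, then $F = 0$;
\item[(c)] $\dim \cS_N = \Cat_N$.
\end{itemize}
\end{prop}

\subsection{Defining properties of the two families}

The \emph{pure partition functions} and the \emph{conformal block functions} are families
$(\cZ_\alpha)_{\alpha \in \DP}$ and $(\cU_\alpha)_{\alpha \in \DP}$, with
$\cZ_\alpha, \cU_\alpha \in \cS_N$ for $\alpha \in \DP_N$ and $\cZ_{(0)} = \cU_{(0)} = 1$, such that
for all $\alpha$ and $j$,
\begin{align}
\label{eq: Z ASY}\tag{$\cZ$-ASY}
\ell_j \cZ_\alpha &=
\begin{cases}
\cZ_{\hat\alpha} & \text{if } \wedge^j \in \alpha \\
0 & \text{otherwise,}
\end{cases} \\
\label{eq: U ASY}\tag{$\cU$-ASY}
\ell_j \, \cU_\alpha &=
\begin{cases}
0 & \text{if } \times_j \in \alpha \\
\cU_{\hat\alpha} & \text{if } \wedge^j \in \alpha \\
-\frac{[\alpha(j)+1]}{[\alpha(j)+2]} \, \cU_{\hat\alpha} & \text{if } \vee_j \in \alpha .
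\end{cases}
\end{align}
For the origin of these conditions in conformal field theory, see~\cite[Section~3]{KKP17}.

\section{The change of basis}
\label{sec: change of basis}

\begin{thm}\label{thm: main}
Let $\kappa \in (0,8) \setminus \bQ$. The families $(\cZ_\alpha)_{\alpha \in \DP}$ and
$(\cU_\alpha)_{\alpha \in \DP}$ exist and are unique. For every $N \geq 0$, both
$(\cZ_\alpha)_{\alpha \in \DP_N}$ and $(\cU_\alpha)_{\alpha \in \DP_N}$ are bases of $\cS_N$, and
\[
\cU_\alpha = \sum_{\beta \in \DP_N} \fM_{\alpha,\beta} \, \cZ_\beta ,
\qquad
\cZ_\alpha = \sum_{\beta \in \DP_N} \fW_{\alpha,\beta} \, \cU_\beta ,
\]
with the matrices~\eqref{eq: matrices}. In particular, $\fW = \fM^{-1}$.
\end{thm}

\begin{proof}
Uniqueness of both families follows from Proposition~\ref{prop: limits}(b) by induction on $N$.

For $\beta \in \DP_N$, define a linear functional $L_\beta$ on $\cS_N$ by $L_{(0)} = \mathrm{id}$ and
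$L_\beta = L_{\hat\beta} \, \ell_j$, where $\wedge^j \in \beta$. The choice of $j$ does not matter. Indeed,
two up-wedges at $j < k$ have $k \geq j+2$, and by induction they give $L_\gamma \ell_{k-2} \ell_j$ and
$L_\gamma \ell_j \ell_k$, where $\gamma$ is $\beta$ with both wedges removed; these agree by~(a). If
$L_\beta F = 0$ for all $\beta \in \DP_N$, then $\ell_j F = 0$ for all $j$ by induction on $N$, so
$F = 0$ by~(b). By~(c), the $L_\beta$ therefore form a basis of the dual space of $\cS_N$. Let
$(\cZ_\alpha)$ be the basis of $\cS_N$ dual to it. Then
$L_{\hat\beta}(\ell_j \cZ_\alpha) = \delta_{\alpha,\beta}$ whenever $\wedge^j \in \beta$, which
is~\eqref{eq: Z ASY}.

Next, set $\cU_\alpha = \sum_\beta \fM_{\alpha,\beta} \cZ_\beta$. Then
$\ell_j \, \cU_\alpha = \sum_{\beta : \wedge^j \in \beta} \fM_{\alpha,\beta} \cZ_{\hat\beta}$,
and~\eqref{eq: M recursion} turns this into~\eqref{eq: U ASY}.

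Finally, \eqref{eq: U ASY} gives
\[
\ell_j \sum_{\beta} \fW_{\alpha,\beta} \, \cU_\beta
= \sum_{\beta : \wedge^j \in \beta}
\big( \fW_{\alpha,\beta} - w(\beta(j)-1) \, \fW_{\alpha,\beta^\vee} \big) \, \cU_{\hat\beta} .
\]
By~\eqref{eq: W recursion}, the functions $\sum_\beta \fW_{\alpha,\beta} \, \cU_\beta$ thus
satisfy~\eqref{eq: Z ASY}, and by uniqueness they equal $\cZ_\alpha$. Hence $\fW \fM$ is the identity
matrix, and the $\cU_\alpha$ form a basis too.
\end{proof}

\section{Collision limits by the Knizhnik--Zamolodchikov equations}
\label{sec: KZ}

It remains to prove Proposition~\ref{prop: limits}. We introduce a space $\cK_N$ of solutions
of a first order system, compare it with $\cS_N$, and study collisions in $\cK_N$.

\subsection{The first order system}

Consider polynomials in auxiliary variables $y_1, \ldots, y_n$ that have degree at most one in each
variable. Write $d_i = \partial/\partial y_i$, and let $P_{ik}$ exchange $y_i$ and $y_k$. These
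polynomials form the representation $(\bC^2)^{\otimes n}$ of $\slt$, acting by
\[
J_r = \sum_i \Big( y_i^{r+1} d_i - \frac{r+1}{2} \, y_i^r \Big), \qquad r = -1, 0, 1 .
\]
Let $V_{n,m}$ be the space of those that are homogeneous of degree $m$ and killed by
$J_{-1} = \sum_i d_i$. The space $V_N := V_{2N,N}$ consists of the extremal vectors of weight zero,
that is, of the $\slt$-invariants. It is therefore killed by all three $J_r$, and its dimension is
$\binom{2N}{N} - \binom{2N}{N-1} = \Cat_N$.

Checking on $1$, $y_i$, $y_k$, and $y_i y_k$, we find
\begin{equation}\label{eq: divided difference}
\frac{(1 - P_{ik}) p}{y_i - y_k} = d_i (1 - P_{ik}) p
= (d_i - d_k) p + (y_i - y_k) \, d_k d_i p .
\end{equation}
For $p \in V_{n,m}$, we sum over $k$, using $\sum_k d_k p = 0$ and Euler's identity for $d_i p$. We then
multiply by $y_i$ and sum over $i$. The two results are
\begin{equation}\label{eq: Casimir}
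\sum_{k \neq i} \frac{(1 - P_{ik}) p}{y_i - y_k} = (n - m + 1) \, d_i p ,
\qquad
\sum_{i<k} (1 - P_{ik}) p = m (n - m + 1) \, p .
\end{equation}

Let $\cK_0 = \bC$. For $N \geq 1$, let $\cK_N$ be the space of solutions $\Phi \colon \fX_n \to V_N$,
written $\Phi(x;y)$, of
\begin{equation}\label{eq: KZ}\tag{KZ}
\partial_i \Phi = -\theta \sum_{k \neq i} \frac{(1 - P_{ik}) \Phi}{x_i - x_k}
\qquad \text{for } i = 1, \ldots, n .
\end{equation}
This system is flat, since $P_{ik}$ commutes with $P_{il} + P_{kl}$ and with transpositions disjoint
from it. Hence $\dim \cK_N = \Cat_N$, and solutions continue analytically along all paths in
$Y = \{x \in \bC^n : x_i \neq x_k \text{ for } i \neq k\}$. By~\eqref{eq: Casimir}, any solution
of~\eqref{eq: KZ} with values in $V_{n,m}$ satisfies
\begin{equation}\label{eq: degree}
\sum_i \partial_i \Phi = 0 , \qquad \sum_i x_i \partial_i \Phi = -\theta \, m (n - m + 1) \, \Phi .
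\end{equation}

\subsection{Comparison with the second order system}

Let $\Delta(x) = \prod_{i<k} (x_k - x_i)$. Under the substitution $F = \Delta^{\theta/2} G$, the
equations~\eqref{eq: PDE} become
\begin{equation}\label{eq: G}
\partial_i^2 G + \theta \sum_{k \neq i} \frac{\partial_i G - \partial_k G}{x_i - x_k} = 0 .
\end{equation}
No term of order zero remains: the coefficient of $(x_i - x_k)^{-2}$ is
$\frac{\theta^2}{4} - \frac{\theta}{2} + \frac{\theta^2}{2} - \theta h = 0$, and the mixed terms cancel
because the cyclic sum of $(x_i - x_k)^{-1} (x_i - x_l)^{-1}$ over three indices is zero.

\begin{lem}\label{lem: diagonal}
The formula $(\rho \Phi)(x) = \Delta(x)^{\theta/2} \, \Phi(x;x)$ defines a linear map
$\rho \colon \cK_N \to \cS_N$.
\end{lem}

\begin{proof}
Let $G(x) = \Phi(x;x)$ and $c_N = 1 - \theta(N+1)$, which is non-zero. By the chain rule,
\eqref{eq: KZ}, and~\eqref{eq: Casimir},
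\begin{equation}\label{eq: first derivative}
\partial_i G = c_N \, d_i \Phi \big|_{y=x} .
\end{equation}
Differentiate once more, using $d_i^2 \Phi = 0$, \eqref{eq: KZ}, and~\eqref{eq: divided difference}:
\[
\partial_i^2 G
= -\theta c_N \sum_{k \neq i} \Big( \frac{(d_i - d_k) \Phi}{x_i - x_k} + d_k d_i \Phi \Big) \Big|_{y=x}
= -\theta \sum_{k \neq i} \frac{\partial_i G - \partial_k G}{x_i - x_k} .
\]
In the last step we used $\sum_k d_k \Phi = 0$. This is~\eqref{eq: G}, so $\rho\Phi$
satisfies~\eqref{eq: PDE}.

For $r = -1, 0, 1$, formula~\eqref{eq: first derivative} and $J_r \Phi = 0$ give
$\sum_i x_i^{r+1} \partial_i G = \frac{c_N}{2} (r+1) \sum_i x_i^r \, G$. The function $\Delta^{\theta/2}$
satisfies the same identities with $\frac{\theta(n-1)}{4}$ in place of $\frac{c_N}{2}$. These two
constants add up to $-h$, so $\rho\Phi$ satisfies the infinitesimal form of~\eqref{eq: COV}. The maps
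$\mu$ allowed in~\eqref{eq: COV} are those with pole outside $[x_1, x_n]$. They form a connected set
containing the identity, and~\eqref{eq: COV} follows by integration.

By translation invariance, $\Phi$ is a function of the variables $u_l = \log(x_{l+1} - x_l)$. In these
variables~\eqref{eq: KZ} has bounded coefficients, since
$0 \leq \partial \log(x_k - x_i) / \partial u_l \leq 1$ for $i < k$. Gr\"onwall's inequality gives
$\|\Phi\| \leq C \exp(p \sum_l |u_l|)$. Since $G(x) = \Phi(x; 0, x_2 - x_1, \ldots, x_n - x_1)$, this
implies~\eqref{eq: GROW}.
\end{proof}

For the opposite direction, let $\tau_{ik}$ exchange $x_i$ and $x_k$, and consider the Dunkl operators
\[
D_i = \partial_i + \theta \sum_{k \neq i} \frac{1}{x_i - x_k} (1 - \tau_{ik})
\]
on smooth functions on $Y \cap \bR^n$. They commute with each other~\cite{Dun89}. Clearly
$\sum_i D_i = \sum_i \partial_i$, and conjugation by $\tau_{ik}$ exchanges $D_i$ and $D_k$ and fixes
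the others.

\begin{lem}\label{lem: upper bound}
We have $\dim \cS_N \leq \dim \cK_N$.
\end{lem}

\begin{proof}
Let $0 \neq F \in \cS_N$, and extend $G = \Delta^{-\theta/2} F$ to a symmetric function on
$Y \cap \bR^n$. Then~\eqref{eq: G} says exactly that $D_i^2 G = 0$. By~\eqref{eq: COV}, we have
$\sum_i D_i G = 0$, and $G$ is homogeneous of degree
$-nh - \frac{\theta}{2} \binom{n}{2} = N - \theta N(N+1)$. Consequently, the function
\[
\Phi_m = (y_1 D_1 + \cdots + y_n D_n)^m \, G
\]
takes values in $V_{n,m}$, satisfies $\tau_{ik} \Phi_m = P_{ik} \Phi_m$, and is homogeneous in $x$ of
degree $N - m - \theta N(N+1)$.

Since $\Phi_0 \neq 0$ and $\Phi_m = 0$ for $m > n$, there is a largest $m$ with $\Phi_m \neq 0$. For this
$m$ we have $(m+1) D_i \Phi_m = d_i \Phi_{m+1} = 0$, which is~\eqref{eq: KZ}. By~\eqref{eq: degree},
\[
N - m - \theta N(N+1) = -\theta \, m(n - m + 1) ,
\]
and the irrationality of $\theta$ forces $m = N$. So $F \mapsto \Phi_N|_{\fX_n}$ is an injective linear
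map $\cS_N \to \cK_N$.
\end{proof}

\subsection{Expansion at a collision}

Fix $j$, write $P = P_{j,j+1}$, and use the coordinates $s = x_{j+1} - x_j$, $\xi = x_j$, and $\hat x$. The
equation~\eqref{eq: KZ} with $i = j+1$ reads
\[
\partial_s \Phi = \Big( \frac{R}{s} + Q \Big) \Phi , \qquad R = -\theta (1 - P) ,
\]
where $Q = \sum_{m \geq 0} Q_m s^m$ is holomorphic in all variables as long as $x_{j+1} \neq x_i$ for
$i \neq j, j+1$. The matrix $R$ is diagonalizable with eigenvalues in $\{0, -2\theta\}$, and
$2\theta \notin \bZ$. So Frobenius' method~\cite[Chapter~4]{CL55} gives a fundamental matrix $H s^R$,
where $H = \sum_{m \geq 0} H_m s^m$ is determined by
\[
H_0 = 1 , \qquad (m - \operatorname{ad} R) H_m = \sum_{l < m} Q_{m-1-l} H_l .
\]
The inverses $(m - \operatorname{ad} R)^{-1}$, $m \geq 1$, are uniformly bounded, so $\|H_m\| \leq C^m$
locally uniformly in $(\xi, \hat x)$. Thus $H$ is invertible and holomorphic in all variables near each
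point with $s = 0$ at which $Q$ is holomorphic. For small $s > 0$, every $\Phi \in \cK_N$ therefore has
the form
\begin{equation}\label{eq: Frobenius}
\Phi = H \big( a + s^{-2\theta} b \big) , \qquad Pa = a , \quad Pb = -b ,
\end{equation}
with $V_N$-valued analytic functions $a, b$ of $(\xi, \hat x)$. By antisymmetry,
$b = (y_{j+1} - y_j) \, \tilde b$, where $\tilde b$ takes values in the space $V_{N-1}$ of the remaining
variables $\hat y$. Define
\[
\lambda_j \Phi = \prod_{i \neq j, j+1} |x_i - \xi|^{\theta} \times \tilde b .
\]
Equivalently,
\begin{equation}\label{eq: lambda as limit}
\lim_{s \to 0} s^{3\theta/2} \Delta(x)^{\theta/2} \, \Phi
= (y_{j+1} - y_j) \, \Delta(\hat x)^{\theta/2} \, \lambda_j \Phi .
\end{equation}

\begin{lem}\label{lem: collisions}
For $\Phi \in \cK_N$, the function $\lambda_j \Phi$ does not depend on $\xi$ and belongs to $\cK_{N-1}$.
The limit $\ell_j \rho \Phi$ exists, and
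\[
\ell_j \, \rho \, \Phi = \frac{c_N}{c_1} \, \rho \, \lambda_j \Phi ,
\qquad
\lambda_{k-2} \lambda_j \Phi = \lambda_j \lambda_k \Phi \quad \text{for } k \geq j+2 .
\]
\end{lem}

\begin{proof}
For $i \neq j, j+1$, we have $(1 - P_{ij}) b + (1 - P_{i,j+1}) b = b$, as one checks on $y_{j+1} - y_j$ and
$(y_{j+1} - y_j) y_i$. Multiply~\eqref{eq: KZ} by $s^{2\theta}$ and let $s \to 0$,
using~\eqref{eq: Frobenius}. In $\partial_\xi = \partial_j + \partial_{j+1}$ the two terms with a pole at
$s = 0$ cancel, and we get
\[
\partial_\xi b = -\theta \sum_{i \neq j, j+1} \frac{b}{\xi - x_i} ,
\qquad
\partial_i b = -\theta \frac{b}{x_i - \xi} - \theta \sum_{l \neq i, j, j+1} \frac{(1 - P_{il}) b}{x_i - x_l} .
\]
The prefactor in $\lambda_j \Phi$ removes the terms containing $\xi$. This proves the first assertion.

Next, $(Hb)|_{y=x}$ vanishes at $s = 0$, because $b$ has the factor $y_{j+1} - y_j$. Hence
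$G = \Phi|_{y=x}$ can be written as $G = f + s^{1-2\theta} g$, with $f$ and $g$ analytic across $s = 0$. We
compute $\lim_{s \to 0} s^{2\theta} \partial_{j+1} G$ from this expression, and also
from~\eqref{eq: first derivative} and~\eqref{eq: Frobenius}. The comparison gives
\[
c_1 \, g|_{s=0} = c_N \, \tilde b|_{\hat y = \hat x} , \qquad \text{where } c_1 = 1 - 2\theta .
\]
Since $2\theta > 1$, the function
$s^{2h} \rho\Phi = (\Delta/s)^{\theta/2} (s^{2\theta - 1} f + g)$ extends continuously to $s = 0$, and its
value there is $\frac{c_N}{c_1} \rho \lambda_j \Phi$.

Finally, let $k \geq j+2$ and $s' = x_{k+1} - x_k$. By~\eqref{eq: lambda as limit}, the two iterated
limits of $(ss')^{2\theta} \Phi$ as $s, s' \to 0$ exist, and we must show that they agree. Since $Q$ has
no pole at $s' = 0$, neither $H$ nor $H^{-1}$ is singular there. In the identity
\[
(s')^{2\theta} \, b = \tfrac12 (1 - P) \, H^{-1} \, (ss')^{2\theta} \Phi ,
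\]
valid for small $s, s' > 0$, first let $s' \to 0$ and then $s \to 0$. The left side does not depend on $s$,
and gives $\lim_{s'} \lim_{s} (ss')^{2\theta} \Phi$. The right side gives
$\lim_{s} \lim_{s'} (ss')^{2\theta} \Phi$, because $H = 1$ at $s = 0$ and this limit is antisymmetric
under $P$.
\end{proof}

\subsection{Solutions with vanishing limits}

The system~\eqref{eq: KZ} is invariant under simultaneous permutations of $x$ and $y$. Hence the braid
group $\pi_1(Y / \mathfrak{S}_n)$ acts on $\cK_N$: one continues a solution along the braid and then
permutes the variables back. This group is generated by the $n-1$ elementary braids, in which two
neighbors $x_j, x_{j+1}$ trade places by a small half-turn~\cite[Section~1.4]{KT08}.

\begin{lem}\label{lem: vanishing}
Let $N \geq 1$ and $\Phi \in \cK_N$. If $\lambda_j \Phi = 0$ for all $j$, then $\Phi = 0$.
\end{lem}

\begin{proof}
For each $j$, we have $b = 0$ in~\eqref{eq: Frobenius}, so $\Phi = Ha$ extends holomorphically across
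$s = 0$. Then $P \tau_{j,j+1} \Phi$ is another solution holomorphic across $s = 0$, with the same value
$Pa = a$ there. By~\eqref{eq: Frobenius}, a solution bounded near $s = 0$ is determined by this value, so
$P \tau_{j,j+1} \Phi = \Phi$. In other words, the $j$th elementary braid fixes $\Phi$. Hence all braids fix
$\Phi$, including the loop $e^{\ii \varphi} x$, $0 \leq \varphi \leq 2\pi$. But by~\eqref{eq: degree}, this
loop multiplies $\Phi$ by $e^{-2\pi \ii \theta N(N+1)} \neq 1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop: limits}}

The map $\rho \colon \cK_N \to \cS_N$ of Lemma~\ref{lem: diagonal} is injective. This is trivial for
$N = 0$. If $N \geq 1$ and $\rho \Phi = 0$, then $\rho \lambda_j \Phi = 0$ for all $j$ by
Lemma~\ref{lem: collisions}, so $\lambda_j \Phi = 0$ by induction, and $\Phi = 0$ by
Lemma~\ref{lem: vanishing}. By Lemma~\ref{lem: upper bound}, $\rho$ is then an isomorphism, which
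proves~(c). Under this isomorphism, Lemma~\ref{lem: collisions} gives the existence and stated
properties of the limits $\ell_j F$, including~(a), and Lemma~\ref{lem: vanishing} gives~(b).
\hfill $\qed$

\end{document}
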